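\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\m}{\mathbf}
\newcommand{\va}{\mathsf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lex}{\overrightarrow{\times}}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\begin{frontmatter}
\title{Distributivity of $\ell$-pregroups and the axiomatization of their small varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

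\begin{abstract}
We prove that every lattice-ordered pregroup is distributive. We then determine the varieties of $\ell$-pregroups in which all $\ell$-groups are abelian: they are exactly the finite joins of the varieties $\vr(\m F_n(\ZZ))$. In particular, the equation by which Galatos and Santschi axiomatized $\vr(\m F_n(\ZZ))$ among $n$-periodic $\ell$-pregroups axiomatizes it among all $\ell$-pregroups, and each finite join is axiomatized by one equation in two variables.

We also give a representation theorem for the members of proper varieties. Contrary to a recent claim, a proper variety need not be periodic, and we determine exactly which equational restrictions on its $\ell$-groups force it to be.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An algebra $(A,\wedge,\vee,\cdot,1,{}^\ell,{}^r)$ is called a \emph{lattice-ordered pregroup}, or \emph{$\ell$-pregroup}, if it is both a lattice and a monoid, its multiplication is order-preserving, and its unary operations satisfy
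\[
x^\ell x\le 1\le xx^\ell \quad\text{and}\quad xx^r\le 1\le x^rx .
\]
Pregroups originate in Lambek's work on grammar \cite{La}, and $\ell$-pregroups form a variety $\va{LP}$ of residuated lattices \cite{GJKO}. The invertible elements of an $\ell$-pregroup $\m L$ form a subalgebra $\m L_g$, its \emph{group skeleton}, which is a lattice-ordered group ($\ell$-group). The map $x\mapsto x^{\ell\ell}$ is an automorphism whose fixed points are the invertible elements. We write $x\mapsto x^{[k]}$ for its $k$th power and $\va{LP}_n$ for the variety of \emph{$n$-periodic} $\ell$-pregroups, defined by $x^{[n]}\approx x$. Thus $\va{LP}_1$ is the variety of $\ell$-groups. A variety is \emph{periodic} if it lies in some $\va{LP}_n$, and \emph{proper} if it is not $\va{LP}$.

The basic examples are the algebras $\m F(\m\Omega)$ of all maps on a chain $\m\Omega$ having residuals and dual residuals of every order, with composition and the pointwise order, and their subalgebras $\m F_n(\m\Omega)$ of $n$-periodic elements. They lie in the variety $\va{DLP}$ of $\ell$-pregroups with a distributive lattice reduct, which is well understood. Each of its members embeds into some $\m F(\m\Omega)$ \cite{GH}, it is generated by $\m F(\ZZ)$ and has a decidable equational theory \cite{GG1}, and it is the join of the varieties $\vr(\m F_n(\ZZ))$ \cite{GG2}. Whether $\va{DLP}=\va{LP}$ has been an open problem; see \cite{GJ,GJKP,GG1}. Periodic $\ell$-pregroups are known to be distributive \cite{GJ}, and all $\ell$-pregroups are known to be semidistributive \cite{GJKP}.

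Put $\sigma_n(x)=x\wedge x^{[1]}\wedge\dots\wedge x^{[n-1]}$. The main theorem of Galatos and Santschi \cite{GS} is that an $n$-periodic $\ell$-pregroup belongs to $\vr(\m F_n(\ZZ))$ if and only if it satisfies
\begin{equation}\label{eq:GS}
x\,\sigma_n(y)^n\approx\sigma_n(y)^n\,x .
\end{equation}
They also study the \emph{small} varieties
\[
\va V_S=\bigvee_{k\in S}\vr(\m F_k(\ZZ)),\qquad S\subseteq\ZZ^+\text{ finite}.
\]
They show that these form an ideal of the subvariety lattice, and they axiomatize $\va V_S$ by an equation in $4|S|$ variables.

\medskip

Our main result is that \emph{a variety of $\ell$-pregroups is small if and only if every $\ell$-group in it is abelian} (Theorem~\ref{t:main}). Neither periodicity nor distributivity is assumed. This describes all axiomatizations of the small varieties at once. A set of equations axiomatizes $\va V_S$ exactly when it holds in the right algebras $\m F_k(\ZZ)$ and fails in every non-abelian $\ell$-group. In particular, \eqref{eq:GS} axiomatizes $\vr(\m F_n(\ZZ))$ on its own, and every non-trivial $\va V_S$ is axiomatized by one equation in two variables, which is the least possible number. We also describe the covers of these varieties.

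The proof rests on four results.
\begin{enumerate}
\item Every $\ell$-pregroup is distributive (Theorem~\ref{t:dist}).
\item Every member of a proper variety acts faithfully on a chain made of copies of $\ZZ$, commuting with a map that translates each copy by a bounded positive amount (Theorem~\ref{t:spectrum}). The amount may vary from copy to copy.
\item Every non-periodic variety contains one of Scrimger's non-abelian $\ell$-groups $\m G_p$, and this is best possible (Theorem~\ref{t:scrimger}).
\item An $n$-periodic $\ell$-pregroup with an abelian group skeleton satisfies \eqref{eq:GS} (Proposition~\ref{p:abelian}).
\end{enumerate}
After the last step we apply the theorem of \cite{GS}, which we use and do not reprove.

The closest later work is the preprint \cite{GS2}, whose main theorem states that every proper subvariety of $\va{DLP}$ is periodic. That statement is false: Example~\ref{e:nonper} gives a non-periodic distributive $\ell$-pregroup satisfying $(xx^\ell)^{[2]}\approx xx^\ell$. The argument in \cite{GS2} has two parts. The first asserts that a non-periodic algebra contains a non-periodic idempotent or idempotents of arbitrarily large periodicity, and our example contradicts it. The second says that such idempotents force the algebra to generate $\va{DLP}$. This part is correct, and it anticipates Lemma~\ref{l:bounded} and the distributive case of Corollary~\ref{c:proper}(1). Our proofs use no result of \cite{GS2}.

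Section~\ref{s:dist} contains the proof of distributivity, which is short and equational. In Section~\ref{s:structure} we prove the representation theorem and partition the proper varieties into intervals whose least elements are the small varieties. Section~\ref{s:periodic} compares proper and periodic varieties and axiomatizes all finite joins of the varieties $\va{LP}_k$. In Section~\ref{s:axiom} we prove the main theorem. There we also show that every periodic $\ell$-pregroup has the same congruence lattice as its skeleton, which was left open in \cite{GS}.

\section{Distributivity}\label{s:dist}

In this section we prove that $\va{LP}=\va{DLP}$. We need only the following standard facts, which do not depend on distributivity of the lattice.

\begin{lemma}[\cite{GJ,GJKO}]\label{l:basic}
In an $\ell$-pregroup, multiplication distributes over joins and over meets, on both sides. The operations ${}^\ell$ and ${}^r$ are mutually inverse order-reversing bijections that fix $1$ and reverse products. Moreover, $ab\le c\iff b\le a^rc\iff a\le cb^\ell$.
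\end{lemma}

We write $a^+=a\vee1$ and $a^-=a\wedge1$. As in $\ell$-groups, $a^+a^-=a$, because
\[
a^+a^-=aa^-\vee a^-\le a\le a^+a\wedge a^+=a^+a^- .
\]
The key step is an identity in one variable. We obtain it by expanding a single product in two ways.

\begin{lemma}\label{l:key}
Every element $a$ of an $\ell$-pregroup satisfies $a^-\vee(a^r)^-=1$.
\end{lemma}

\begin{proof}
Let $b=a^r$. Then $b^-=(a^+)^r$ and $b^+=(a^-)^r$, so
\[
a^+b^-\le1\le b^-a^+\qquad\text{and}\qquad a^-b^+\le1\le b^+a^- .
\]
Two of these inequalities give
\[
1\le b^-a^+=b^-a\vee b^-\le a\vee b^-
\quad\text{and}\quad
a\wedge b^+\le ab^+\wedge b^+=a^-b^+\le1 .
\]
Put $u=a^+\wedge b^+$ and $v=a^-\vee b^-$. We have
\[
a^+v=a\vee a^+b^-\ge a\vee b^-\ge1\qquad\text{and}\qquad b^+v\ge b^+a^-\ge1,
\]
so $uv=a^+v\wedge b^+v\ge1$. We also have
\[
ua^-=a\wedge b^+a^-\le a\wedge b^+\le a^-\qquad\text{and}\qquad ub^-=a^+b^-\wedge b\le b^-,
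\]
so $uv=ua^-\vee ub^-\le v$. Hence $1\le uv\le v\le1$.
\end{proof}

\begin{lemma}\label{l:cone}
In an $\ell$-pregroup, $1\le a\vee b$ implies $a^-\vee b^-=1$.
\end{lemma}

\begin{proof}
Let $c=(a^r)^-$ and $d=(b^r)^-$. Then $ac=aa^r\wedge a\le a^-$, and likewise $bd\le b^-$. Since $1\le a\vee b$ and $c,d\le1$,
\[
cd\le(a\vee b)cd\le ac\vee bd\le a^-\vee b^- .
\]
By Lemma~\ref{l:key}, $1=(a^-\vee c)(b^-\vee d)\le a^-\vee b^-\vee cd=a^-\vee b^-\le 1$.
\end{proof}

\begin{theorem}\label{t:dist}
Every $\ell$-pregroup is distributive.
\end{theorem}

\begin{proof}
Let $w=a\wedge(b\vee c)$. Then $1\le w^rw\le w^rb\vee w^rc$, so Lemma~\ref{l:cone} gives $1=(w^rb\wedge1)\vee(w^rc\wedge1)$. Multiplying by $w$ on the left and using $ww^r\le1$, we get
\[
w\le(b\wedge w)\vee(c\wedge w)\le(a\wedge b)\vee(a\wedge c).\qedhere
\]
\end{proof}

The theorems of \cite{GG1,GG2} about $\va{DLP}$ therefore hold for all $\ell$-pregroups. For a chain $\m J$, let $\m J\lex\ZZ$ be the lexicographic product in which the first coordinate dominates.

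\begin{corollary}\label{c:LP}\leavevmode
\begin{enumerate}
\item Every $\ell$-pregroup embeds into $\m F(\m J\lex\ZZ)$ for some chain $\m J$.
\item $\va{LP}=\vr(\m F(\ZZ))=\bigvee_{n\in\ZZ^+}\vr(\m F_n(\ZZ))$.
\item The equational theory of $\ell$-pregroups is decidable.
\end{enumerate}
\end{corollary}

\section{The structure of $\ell$-pregroups in proper varieties}\label{s:structure}

In this section we attach a period to each copy of $\ZZ$ in a representation. We show that in a proper variety these periods are bounded, and that every element of the algebra respects them.

From now on $\m\Omega=\m J\lex\ZZ$. We call the sets $\Omega_j=\{j\}\times\ZZ$ \emph{components} and identify them with $\ZZ$ when convenient. We write $(j,m)+k=(j,m+k)$ and $s(\om)=\om+1$. For $f\in F(\m\Omega)$ and $\om,\nu\in\Omega$,
\[
f(\om)\le\nu\iff\om\le f^r(\nu),\qquad f^\ell(\om)\le\nu\iff\om\le f(\nu),
\]
and $f^{[k]}(\om)=f(\om-k)+k$ by \cite[Lemma~2.3]{GG2}. The elements of $\m F(\ZZ)$ are the order-preserving finite-to-one maps. If $\alpha$ is an automorphism of $\m J$ and $f_j\in F(\ZZ)$ for all $j$, then $(j,m)\mapsto(\alpha(j),f_j(m))$ belongs to $F(\m\Omega)$. The maps of this form with $\alpha=\mathrm{id}$ constitute a subalgebra isomorphic to $\m F(\ZZ)^J$.

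The elements $aa^\ell$ and $a^ra$ are always positive idempotents, and a positive idempotent $q$ satisfies $qq^\ell=q$ \cite[Remark~2.2]{GS}.

\subsection{Markers and local periods}

The \emph{marker} of a set $U\subseteq\Omega$ is the map $e_U\in F(\m\Omega)$ with $e_U(\om)=\om+1$ for $\om\in U$ and $e_U(\om)=\om$ otherwise. For $k>1$, the marker $e_{k\ZZ}$ is a positive idempotent that generates $\m F_k(\ZZ)$ \cite[Proposition~3.12]{GS}. For $\m L\le\m F(\m\Omega)$ we put
\[
\cR(\m L)=\{U\subseteq\Omega: e_U\in L\}.
\]
The proof of part (1) below uses the term $x^{\ell\ell\ell}x\vee1$, which is applied to idempotents in \cite[Lemma~3.21]{GS}.

\begin{lemma}\label{l:markers}
Let $\m L\le\m F(\m\Omega)$, $f,g\in L$ and $U\in\cR(\m L)$.
\begin{enumerate}
\item The set $D(f)=\{\om: f(\om)>f(\om-1)+1\}$ belongs to $\cR(\m L)$.
\item The set $\{\om\in U: f(\om)>g(\om)\}$ belongs to $\cR(\m L)$.
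\item $\cR(\m L)$ is closed under union, difference and the translations $U\mapsto U+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g^\ell f(\om)\le\nu$ iff $f(\om)\le g(\nu)$. In particular, $g^\ell f(\om)>\om$ iff $f(\om)>g(\om)$. So the marker of the set in (2) is $(g^\ell f\vee1)\wedge e_U$.

For (1) take $g=f^{[1]}$. Then $f(\om)\le g(\om+1)$, so $g^\ell f\le s$ and $g^\ell f\vee1=e_{D(f)}$.

For (3), note that $e_{U\cup V}=e_U\vee e_V$ and $e_{U+k}=e_U^{[k]}$, and apply (2) to $f=e_U$ and $g=e_V$.
\end{proof}

A \emph{translation ring} is a non-empty family of subsets of $\ZZ$ closed under union, difference and translations. A set $U$ is \emph{$k$-periodic} if $U+k=U$.

\begin{lemma}\label{l:ring}
Let $\cR\ne\{\emptyset\}$ be a translation ring. Either $\cR$ consists of all $k$-periodic sets for some $k\in\ZZ^+$, or for every finite $E\subseteq\ZZ$ each subset of $E$ has the form $U\cap E$ with $U\in\cR$.
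\end{lemma}

\begin{proof}
Let $P$ be the intersection of the members of $\cR$ that contain $0$. By translation invariance, $p\in P$ iff $U+p\subseteq U$ for all $U\in\cR$. If $p\in P$ and $U\in\cR$, then $V=U\setminus(U+p)$ satisfies $V+p\subseteq V\cap(U+p)=\emptyset$, so $U+p=U$. Hence $P$ is a subgroup of $\ZZ$.

If $P=k\ZZ$ with $k\ge1$, all members of $\cR$ are $k$-periodic. Then $\cR$ is finite and contains $P$, so it contains all $k$-periodic sets. If $P=\{0\}$, translations and finite intersections give members meeting $E$ in any prescribed singleton, and we take unions of these.
\end{proof}

We say that $\cR$ has \emph{period} $k$ in the first case and $\infty$ in the second, and we give $\{\emptyset\}$ period $1$. For $\m L\le\m F(\m\Omega)$ and $j\in J$, the family
\[
\cR_j=\{U\cap\Omega_j:U\in\cR(\m L)\}
\]
is a translation ring. We denote its period by $\kappa_{\m L}(j)$.

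The \emph{spectrum} of a variety $\cV$ is $\Sp(\cV)=\{k:\m F_k(\ZZ)\in\cV\}$. It is closed under taking divisors. We write ${\downarrow}S$ for the set of all divisors of members of $S$.

\begin{lemma}\label{l:bounded}
If $\cV$ is a proper variety, then $\Sp(\cV)$ is finite, and $\kappa_{\m L}$ takes its values in $\Sp(\cV)\cup\{1\}$ for every $\m L\le\m F(\m\Omega)$ in $\cV$.
\end{lemma}

\begin{proof}
For each unary term $t$ there is an $R$ such that, for all $U\subseteq\ZZ$ and $m\in\ZZ$, the value $t(e_U)(m)$ lies in $[m-R,m+R]$ and depends only on $m$ and $U\cap[m-R,m+R]$. This follows by induction on $t$. We take the larger bound for a join or meet, and the sum of the bounds for a product. For ${}^\ell$ and ${}^r$ we double the bound: if $g$ moves points by at most $R$, then $g^\ell(m)$ and $g^r(m)$ lie in $[m-R,m+R]$ and are determined by the values of $g$ on that interval.

By Corollary~\ref{c:LP}(2), $\cV$ satisfies an equation that fails in some $\m F_n(\ZZ)$ with $n>1$. Since $e_{n\ZZ}$ generates this algebra, a substitution yields unary terms such that $\cV\models t_1\approx t_2$ and $t_1(e_{n\ZZ})(m)\ne t_2(e_{n\ZZ})(m)$ for some $m$. Choose $R$ as above for both terms. Then $t_1(e_U)\ne t_2(e_U)$ whenever $U$ agrees with $n\ZZ$ on $[m-R,m+R]$.

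Now let $\m L\le\m F(\m\Omega)$ be in $\cV$. Its markers generate a subalgebra of $\m F(\ZZ)^J$. The $j$th projection $\m E_j$ of this subalgebra lies in $\cV$ and contains $e_U$ for all $U\in\cR_j$. If $\kappa_{\m L}(j)>2R$, then some $U\in\cR_j$ agrees with $n\ZZ$ on $[m-R,m+R]$, which is impossible. So $k=\kappa_{\m L}(j)\le2R$. If $k>1$, then $e_{k\ZZ}\in E_j$, so $k\in\Sp(\cV)$. Finally, the bound applied to $\m L=\m F_k(\ZZ)$ gives $\Sp(\cV)\subseteq[1,2R]$.
\end{proof}

\subsection{Representation and consequences}

For $\kappa\colon J\to\ZZ^+$, let $z=z_\kappa$ be the automorphism $(j,m)\mapsto(j,m+\kappa(j))$ of $\m\Omega$. Conjugation by $z$ is an automorphism of $\m F(\m\Omega)$, so the maps commuting with $z$ form a subalgebra $\m F_\kappa(\m\Omega)$. If $\kappa$ is constantly $n$, this is $\m F_n(\m\Omega)$.

\begin{lemma}\label{l:Fkappa}
Let $\kappa\colon J\to\ZZ^+$.
\begin{enumerate}
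\item A positive idempotent $q\in F_\kappa(\m\Omega)$ satisfies $q\le z$. It maps each $\Omega_j$ into itself and is $\kappa(j)$-periodic there.
\item There is a homomorphism $f\mapsto\wt f$ from $\m F_\kappa(\m\Omega)$ to the $\ell$-group of automorphisms of $\m J$ such that $f[\Omega_j]\subseteq\Omega_{\wt f(j)}$. For $\om\in\Omega_j$,
\[
f(\om+\kappa(j))=f(\om)+\kappa(\wt f(j)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q(\om)\ge z(\om)$, then $q(\om)=qq(\om)\ge qz(\om)=zq(\om)>q(\om)$, which is absurd. So $1\le q\le z$, and the rest follows from $qz=zq$.

(2) Since $f$ is order-preserving and commutes with $z$, it maps each component into a single component. The induced map $\wt f$ is bijective, by (1) applied to $f^rf$ and $ff^\ell$. The remaining claims are immediate.
\end{proof}

\begin{proposition}\label{p:rep}
If $\m L\le\m F(\m\Omega)$ and all values of $\kappa=\kappa_{\m L}$ are finite, then $\m L\le\m F_\kappa(\m\Omega)$.
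\end{proposition}

\begin{proof}
\underline{Claim 1.} If $f\in L$, then every fibre of $f$ that meets $\Omega_j$ has at most $\kappa(j)$ elements. Moreover, $f$ maps $\Omega_j$ into a single component $\Omega_{j'}$, and $f^r$ maps $\Omega_{j'}$ into $\Omega_j$.

A non-empty fibre of $f$ is a closed interval $[\alpha,\beta]$, and $q=f^rf$ sends each point to the top of its fibre. Let $\alpha\in\Omega_i$ and suppose $\alpha<\beta$. Then $q(\alpha-1)=\alpha-1$ and $q(\alpha)>\alpha$, so $\alpha\in D(q)$. By Lemma~\ref{l:markers}(1), also $\alpha+\kappa(i)\in D(q)$, which forces $\beta<\alpha+\kappa(i)$. This proves the first assertion.

The map $f^r$ is constant on the interval $[f(\om),f(\om+1))$, so this interval is finite. Hence $f$ maps $\Omega_j$ into a single component. The same applies to $f^r$, and $f^rf$ preserves components because the fibres of $f$ are finite.

\smallskip
Fix $f$, $j$ and $j'$ as in Claim~1, and put $k=\kappa(j)$ and $k'=\kappa(j')$.

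\smallskip
\underline{Claim 2.} For all $g,h\in L$, the set $\{\om\in\Omega_j:g(\om)>h(\om)\}$ is $k$-periodic. Also, there is an $m\ge1$ with $f(\om+k)=f(\om)+m$ for all $\om\in\Omega_j$.

Suppose first that $\cR_j=\{\emptyset\}$, so that $k=1$. Each $g\in L$ is injective on $\Omega_j$ by Claim~1, and $D(g)$ misses $\Omega_j$. Thus $g(\om+1)=g(\om)+1$ on $\Omega_j$, and both assertions follow.

Otherwise some $W\in\cR(\m L)$ contains $\Omega_j$, and the first assertion follows from Lemma~\ref{l:markers}(2). For $c\in\NN$, the element $h=f^{[c]}(e_W)^ce_W^\ell$ satisfies $h(\om)=f(\om-1)+c$ on $\Omega_j$. Comparing $f$ with these elements shows that $f(\om)-f(\om-1)$ is a $k$-periodic function of $\om\in\Omega_j$. Hence $f(\om+k)-f(\om)$ is constant. The constant is positive because the fibres of $f$ are finite.

\smallskip
\underline{Claim 3.} $k'$ divides $m$.

We may assume $k'>1$. Fix $\om\in\Omega_j$ and choose $U\in\cR(\m L)$ with $U\cap\Omega_{j'}=f(\om)+k'\ZZ$. By Claim~2 for $g=e_Uf$ and $h=f$, the set $\{\nu\in\Omega_j:f(\nu)\in U\}$ is $k$-periodic. It contains $\om$, so $f(\om)+m\in U$.

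\smallskip
Thus $f(\om+k)=f(\om)+dk'$ on $\Omega_j$ for some $d\in\ZZ^+$. Likewise, $f^r(\nu+k')=f^r(\nu)+d'k$ on $\Omega_{j'}$ for some $d'\in\ZZ^+$. So $q=f^rf$ satisfies $q(\om+k)=q(\om)+dd'k$ on $\Omega_j$. By Claim~1, $q$ moves the points of $\Omega_j$ by less than $k$. Therefore $d=d'=1$, and $fz=zf$ on $\Omega_j$.
\end{proof}

\begin{theorem}\label{t:spectrum}
Let $S\subseteq\ZZ^+$ be finite and non-empty. For an $\ell$-pregroup $\m L$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sp(\vr(\m L))\subseteq{\downarrow}S$.
\item $\m L$ embeds into $\m F_\kappa(\m J\lex\ZZ)$ for some chain $\m J$ and some $\kappa\colon J\to{\downarrow}S$.
\item $\m L$ satisfies $xx^\ell\le\bigvee_{k\in S}(xx^\ell)^{[k]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, then $\vr(\m L)$ is proper, and (b) follows from Corollary~\ref{c:LP}(1), Lemma~\ref{l:bounded} and Proposition~\ref{p:rep}. If (b) holds, then by Lemma~\ref{l:Fkappa}(1) the map $aa^\ell$ agrees on each component with $(aa^\ell)^{[k]}$ for some $k\in S$. This gives (c). Finally, for $m>1$ and $x=e_{m\ZZ}$, the inequality in (c) says that $m\ZZ\subseteq\bigcup_{k\in S}(m\ZZ+k)$, that is, $m\in{\downarrow}S$. So (c) implies (a).
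\end{proof}

Let $\va W_S$ be the variety described in Theorem~\ref{t:spectrum}.

\begin{corollary}\label{c:proper}\leavevmode
\begin{enumerate}
\item A variety of $\ell$-pregroups is proper if and only if it satisfies $(xx^\ell)^{[n]}\approx xx^\ell$ for some $n\in\ZZ^+$.
\item The non-trivial proper varieties are partitioned into the intervals $[\va V_S,\va W_S]$, where $S={\downarrow}S$ is finite and non-empty. This interval consists of the varieties with spectrum $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\cV$ is proper, then $\Sp(\cV)\subseteq{\downarrow}\{n\}$ for some $n$, and we apply Theorem~\ref{t:spectrum} and Lemma~\ref{l:Fkappa}(1). Conversely, the equation fails in $\m F_{n+1}(\ZZ)$.

(2) By Theorem~\ref{t:spectrum}, we only need to check that a non-trivial proper variety $\cV$ has non-empty spectrum. Take a non-trivial $\m L\le\m F(\m\Omega)$ in $\cV$. If $\kappa_{\m L}$ has a value $k>1$, then $k\in\Sp(\cV)$. Otherwise $\m L$ is an $\ell$-group by Proposition~\ref{p:rep}, so it contains a copy of $\ZZ\cong\m F_1(\ZZ)$.
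\end{proof}

\section{Periodic and non-periodic varieties}\label{s:periodic}

An element of $\m F_\kappa(\m\Omega)$ may carry a component to one with a different period. In this section we show that this is the only obstruction to periodicity in a proper variety, and that it can be detected by the $\ell$-groups of the variety.

\begin{example}\label{e:nonper}
Let $p$ be a prime and $\m J=\ZZ$. Put $\kappa(i)=2$ if $p\mid i$, and $\kappa(i)=1$ otherwise. Let $\m L_p$ be the subalgebra of $\m F_\kappa(\ZZ\lex\ZZ)$ consisting of the maps that commute with $(i,m)\mapsto(i+p,m)$. By Lemma~\ref{l:Fkappa}(1), $\m L_p$ satisfies $(xx^\ell)^{[2]}\approx xx^\ell$. This equation fails in $\m F_3(\ZZ)$, so $\vr(\m L_p)$ is proper. However, $\m L_p$ contains the map
\[
f(i,m)=\bigl(i+1,\ \kappa(i+1)\lfloor m/\kappa(i)\rfloor\bigr).
\]
Since $f(-1,m)=(0,2m)$, we have $f^{[n]}(-1,0)=(0,-n)\ne f(-1,0)$ for all $n\ge1$. So $\m L_p$ is not periodic.
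\end{example}

For $\m L\le\m F_\kappa(\m\Omega)$, we call $\kappa$ \emph{invariant} if $\kappa(\wt f(j))=\kappa(j)$ for all $f\in L$ and $j\in J$.

\begin{lemma}\label{l:invariant}
If $\m L\le\m F_\kappa(\m\Omega)$ and $\kappa$ is invariant, then $\m L$ is a subdirect product of $k$-periodic algebras, where $k$ ranges over the values of $\kappa$.
\end{lemma}

\begin{proof}
All elements of $L$ preserve the subchain $\kappa^{-1}[k]\times\ZZ$. So restriction to it is a homomorphism, and its image is $k$-periodic. These subchains cover $\Omega$.
\end{proof}

\begin{proposition}\label{p:LPjoin}
For finite non-empty $S\subseteq\ZZ^+$, the variety $\bigvee_{k\in S}\va{LP}_k$ is axiomatized relative to $\va{LP}$ by $x\le\bigvee_{k\in S}x^{[k]}$.
\end{proposition}

\begin{proof}
The inequality holds in $\va{LP}_k$ for each $k\in S$. If $\m L$ satisfies it, then by Theorem~\ref{t:spectrum} we may assume $\m L\le\m F_\kappa(\m\Omega)$ with $\kappa\colon J\to{\downarrow}S$. By Lemma~\ref{l:invariant}, it suffices to show that $\kappa$ is invariant.

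If it is not, then, passing to a residual if necessary, we find $f\in L$ and $j\in J$ with $\kappa(\wt f(j))>\kappa(j)$. Write $f(j,m)=(\wt f(j),m+h(m))$. By Lemma~\ref{l:Fkappa}(2), $h(m)\to-\infty$ as $m\to-\infty$. But the inequality says that for every $m$ there is a $k\in S$ with $h(m)\le h(m-k)$. Iterating this gives a contradiction.
\end{proof}

\begin{remark}
If all values of $\sigma_n$ are invertible, then $u=x\vee\dots\vee x^{[n-1]}=\sigma_n(x^r)^\ell$ is invertible, so $x\le u=u^{[1]}=\bigvee_{k=1}^nx^{[k]}$. Hence $\sigma_n(x)^\ell\approx\sigma_n(x)^r$ axiomatizes $\bigvee_{k=1}^n\va{LP}_k$, as asked in \cite[Remark~2.5]{GS}. Axiomatizations of this particular join are derived in \cite{GS2} from the main theorem stated there.
\end{remark}

Let $\m H$ be the $\ell$-group of automorphisms of $\ZZ\lex\ZZ$. Its elements are the maps $(i,m)\mapsto(i+d,m+\varphi(i))$ with $d\in\ZZ$ and $\varphi\colon\ZZ\to\ZZ$, which we denote by $(d,\varphi)$. For $p>1$, the elements with $\varphi(i+p)=\varphi(i)$ for all $i$ form the non-abelian \emph{Scrimger $\ell$-group} $\m G_p$ \cite{Sc}. We write $\chi_X$ for the characteristic function of $X\subseteq\ZZ$.

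\begin{lemma}\label{l:H}
Let $\m G\le\m H$ contain $(1,0)$ and $(0,\chi_X)$, where $\emptyset\ne X\ne\ZZ$. Then $\m G_p\in\vr(\m G)$ for some prime $p$.
\end{lemma}

\begin{proof}
The sets $Y$ with $(0,\chi_Y)\in G$ form a translation ring containing $X$. If its period $k$ is finite, then $k>1$ and $\m G_p\le\m G_k\le\m G$ for any prime $p\mid k$. If the period is infinite, then every element of $\m H$ agrees with some element of $\m G$ on any given finite set of components. Evaluating a term at a point involves only finitely many components. So every equation failing in $\m H$ fails in $\m G$, and $\m G_2\le\m H\in\vr(\m G)$.
\end{proof}

\begin{theorem}\label{t:scrimger}\leavevmode
\begin{enumerate}
\item Every non-periodic variety of $\ell$-pregroups contains $\m G_p$ for some prime $p$.
\item For each prime $p$, all $\ell$-groups in the proper non-periodic variety $\vr(\m L_p)$ belong to $\vr(\m G_p)$.
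\end{enumerate}
Hence, given a variety $\mathcal G$ of $\ell$-groups, all varieties $\cV$ with $\cV\cap\va{LP}_1\subseteq\mathcal G$ are periodic if and only if $\mathcal G$ contains no $\m G_p$.
\end{theorem}

\begin{proof}
(1) We may assume that the variety $\cV$ is proper. By Lemma~\ref{l:bounded}, Proposition~\ref{p:rep} and Lemma~\ref{l:invariant}, it contains some $\m L\le\m F(\m\Omega)$ for which $\kappa=\kappa_{\m L}$ is bounded and not invariant. Choose $f\in L$ and $j\in J$ with $\kappa(\wt f(j))\ne\kappa(j)$. Replacing $(f,j)$ by $(f^r,\wt f(j))$ if necessary, we have $\wt f(j)>j$. Identify the orbit of $j$ under the powers of $\wt f$ with $\ZZ$, so that $\wt f(i)=i+1$.

The elements $g\in L$ for which $\wt g$ acts on this orbit as a translation form a subalgebra, which contains $f$ and all markers in $L$. Restricting these elements to the components in the orbit gives an algebra $\m K\le\m F_\kappa(\ZZ\lex\ZZ)$ in $\cV$. For $\varphi\colon\ZZ\to\ZZ$, let $z^\varphi$ be the map that acts as $z^{\varphi(i)}$ on $\Omega_i$.

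We first find $X$ with $\emptyset\ne X\ne\ZZ$ and $z^{\chi_X}\in K$. Let $k>1$ be the maximum of $\kappa$ on the orbit, attained at $i_0$. Choose $U\in\cR(\m L)$ whose trace on $\Omega_{i_0}$ is $k\ZZ$, and put
\[
V=U\setminus\bigcup_{0<c<k}(U+c),\qquad W=\bigcup_{0\le c<k}(V+c).
\]
The set $V$ misses the components of period less than $k$, and it is $k$-periodic on those of period $k$. So the trace of $W$ on $\ZZ\times\ZZ$ is $X\times\ZZ$, where $i_0\in X\subseteq\kappa^{-1}[k]$. In particular $X\ne\ZZ$, and $(e_W)^k$ restricts to $z^{\chi_X}$.

Call sequences $(a_t)$ and $(b_t)$ in $\m F_\kappa(\ZZ\lex\ZZ)^\NN$ equivalent if there is a $c\in\NN$ with $z^{-c}a_t\le b_t\le z^ca_t$ for all $t$. This is a congruence, since $z$ is central and invertible. The quotient $\m Q$ is an $\ell$-group, since $aa^\ell$ and $a^ra$ lie between $1$ and $z$. Let $\hat f\in Q$ be the class of the constant sequence $f$, and define
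\[
\Phi\colon\m H\to\m Q,\qquad \Phi(d,\varphi)=\hat f^{\,d}\cdot[(z^{t\varphi})_{t\in\NN}].
\]
We have $z^\varphi f=fz^{\psi}$ with $\psi(i)=\varphi(i+1)$, so $\Phi$ is a group homomorphism. If $d>0$, then $\Phi(d,\varphi)>1$, and if $d<0$, then $\Phi(d,\varphi)<1$. On the elements with $d=0$, the map $\Phi$ preserves joins and is injective. Thus $\Phi$ is an embedding of $\ell$-groups. The image of $\m K^\NN$ in $\m Q$ belongs to $\cV$ and contains $\Phi(1,0)$ and $\Phi(0,\chi_X)$. Now Lemma~\ref{l:H} applies.

\smallskip
(2) Let $\kappa$ be as in Example~\ref{e:nonper}, and suppose that $\m G_p$ satisfies $t(x_1,\dots,x_k)\le1$. It suffices to show that the $\ell$-groups in $\vr(\m L_p)$ satisfy this inequality too.

We first show that the values of $t$ in $\m L_p$ are bounded by a fixed power of $z$. Define $\iota(i,m)=(i,\kappa(i)m)$ and $\pi(i,m)=(i,\lfloor m/\kappa(i)\rfloor)$. Then
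\[
\iota s=z\iota,\qquad \pi z=s\pi,\qquad \pi\iota=1,\qquad z^{-1}\le\iota\pi\le1 .
\]
For $a\in L_p$, the map $a^\circ=\pi a\iota$ commutes with $s$ and belongs to $G_p$. The assignment $a\mapsto a^\circ$ preserves $\wedge$, $\vee$ and $1$, and $a^\circ b^\circ\le(ab)^\circ\le sa^\circ b^\circ$. Since $a^ra$ and $aa^\ell$ lie between $1$ and $z$, both $(a^r)^\circ$ and $(a^\ell)^\circ$ lie between $s^{-1}(a^\circ)^{-1}$ and $s(a^\circ)^{-1}$. As $s$ is central in $\m G_p$, induction on $t$ gives an $R$ such that
\[
s^{-R}\,t(a_1^\circ,\dots,a_k^\circ)\le t(a_1,\dots,a_k)^\circ\le s^R\,t(a_1^\circ,\dots,a_k^\circ)\le s^R
\]
for all $a_1,\dots,a_k\in L_p$. Since $b\le z^2\iota b^\circ\pi$ for all $b\in L_p$, we get $t(a_1,\dots,a_k)\le z^{R+2}$.

Now consider the terms
\[
w(x)=\bigl(x^rx\vee(x^rx)^{[1]}\bigr)^2,\qquad u(x)=\bigvee_{0\le c<p}(x^r)^c\,w(x)\,x^c .
\]
The values of $u$ are always positive, and in $\ell$-groups they equal $1$. So it is enough to prove that $\m L_p$ satisfies
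\begin{equation}\label{eq:transfer}
t(\sigma_2(x_1),\dots,\sigma_2(x_k))\le\bigl(u(x_1)\vee\dots\vee u(x_k)\bigr)^{R+2}.
\end{equation}
Let $a_1,\dots,a_k\in L_p$. If every $\wt{a_i}$ is a translation by a multiple of $p$, then every $a_i$ is $2$-periodic. In that case the elements $\sigma_2(a_i)$ are invertible and lie in $G_p$, so the left side of \eqref{eq:transfer} is at most $1$.

Otherwise, for some $a$ among the $a_i$, the map $\wt a$ is a translation by an integer $d$ prime to $p$. On each $\Omega_i$ with $p\mid i$ we have $a(\om+2)=a(\om)+1$. So there the positive $2$-periodic map $a^ra$ moves all points of one parity, and $w(a)\ge z$. Given any $i\in\ZZ$, choose $0\le c<p$ with $p\mid i+cd$. On $\Omega_i$ we then have $u(a)\ge(a^r)^cza^c\ge z$. Hence $u(a)\ge z$, and \eqref{eq:transfer} follows from the bound on $t$.
\end{proof}

\section{Axiomatization of the small varieties}\label{s:axiom}

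In this section we prove the main theorem. We use the following two results of Galatos and Santschi.

\begin{theorem}[{\cite[Theorem~6.10 and Corollary~6.15]{GS}}]\label{t:GS}
The variety $\vr(\m F_n(\ZZ))$ consists of the $n$-periodic $\ell$-pregroups that satisfy \eqref{eq:GS}. Each of its subvarieties is $\va V_S$ for some set $S$ of divisors of $n$.
\end{theorem}

\subsection{Periodic algebras and their group skeletons}

Let $\m L\le\m F_n(\m\Omega)$ and $a\in L$. The element $\sigma_n(a)$ is invertible, and $c=\sigma_n(a)^{-1}a$ satisfies $\sigma_n(c)=1$. Thus
\begin{equation}\label{eq:factor}
a=\sigma_n(a)\,c,
\end{equation}
where $c\ge1$ has a fixed point in every $n$-element interval. In particular, $c$ maps each component into itself. This factorization is taken from \cite{GS}.

\begin{proposition}\label{p:abelian}
An $n$-periodic $\ell$-pregroup belongs to $\vr(\m F_n(\ZZ))$ if and only if its group skeleton is abelian.
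\end{proposition}

\begin{proof}
The algebra $\m F_n(\ZZ)$ satisfies $\sigma_n(x)\sigma_n(y)\approx\sigma_n(y)\sigma_n(x)$, which gives one direction. Conversely, let $\m L\le\m F_n(\m\Omega)$ have an abelian skeleton, and let $g\in L_g$. By Theorem~\ref{t:GS}, it suffices to show that $g^n$ is central.

The map $g$ commutes with $s$, so $ge_Ug^{-1}=e_{g[U]}$. Hence $U\mapsto g[U]$ is an automorphism of the ring of sets $\cR(\m L)$ that commutes with translations. Every $U\in\cR(\m L)$ is $n$-periodic, so $\overline U=\bigcup_{0\le i<n}(U+i)$ is the union of the components that meet $U$. The marker of $\overline U$ is invertible and therefore commutes with $g$. So $\overline{g[U]}=g[\overline U]=\overline U$, that is, $U$ and $g[U]$ meet the same components.

Applying this to symmetric differences, we see that $U\cap\Omega_j\mapsto g[U]\cap\Omega_j$ is a well-defined automorphism of $\cR_j$ that commutes with translations. If $\cR_j\ne\{\emptyset\}$, its atoms are the residue classes modulo $\kappa_{\m L}(j)$, so this automorphism is itself a translation. Its $n$th power is then the identity. As $j$ is arbitrary, $g^n[U]=U$ for all $U\in\cR(\m L)$.

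Now let $a\in L$, and factor it as in \eqref{eq:factor}. If $D(c)$ misses a component, then $c$ is the identity there, because $c\ge1$ and each point of the component lies above a fixed point in it. So $W=\overline{D(c)}$ contains all points moved by $c$. By Lemma~\ref{l:markers}(2), for each $i\in\NN$ the set
\[
\{\om:c(\om)>\om+i\}=\{\om\in W:c(\om)>(e_W)^i(\om)\}
\]
belongs to $\cR(\m L)$, and so it is preserved by $g^n$. Thus $c$ moves $\om$ and $g^n(\om)$ by the same amount, which means that $g^nc=cg^n$. Since $g^n$ also commutes with $\sigma_n(a)$, it commutes with $a$.
\end{proof}

The next result is not needed below. It removes the hypothesis \eqref{eq:GS} from \cite[Proposition~2.21]{GS} and so settles the question in \cite[Remark~2.23]{GS}.

\begin{proposition}\label{p:con}
If $\m L$ is a periodic $\ell$-pregroup, then $\m L$ and $\m L_g$ have isomorphic congruence lattices.
\end{proposition}

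\begin{proof}
Congruences correspond to the convex subalgebras that are \emph{normal}, i.e., closed under all maps $a\mapsto b^rab\wedge1$. By \cite[Theorem~2.13 and Lemma~2.18]{GS}, taking convex closures is an isomorphism from the lattice of convex subalgebras of $\m L_g$ onto that of $\m L$, and its inverse preserves normality. So let $K$ be convex and normal in $\m L_g$. We must show that its convex closure $K'$ is normal in $\m L$.

Assume $\m L\le\m F_n(\m\Omega)$. Let $a\in K'$ and $b\in L$, and write $b=gc$ with $g=\sigma_n(b)$, as in \eqref{eq:factor}. Choose $h\in K$ with $h\le g^{-1}ag\wedge1$. We claim that $ch^{2n}\le hc$ on each $\Omega_j$. If $\wt h(j)=j$, then $h$ acts on $\Omega_j$ as a translation by a non-positive amount, and the claim follows from the $n$-periodicity of $c$. Otherwise $\wt h^{2n}(j)<\wt h(j)$, and the claim is immediate. Hence $h^{2n}\le c^rhc\wedge1\le b^rab\wedge1\le1$, so $b^rab\wedge1\in K'$.
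\end{proof}

\subsection{Axiomatization and covers}

\begin{theorem}\label{t:main}
For a variety $\cV$ of $\ell$-pregroups the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\ell$-group in $\cV$ is abelian.
\item $\cV=\bigvee_{k\in S}\vr(\m F_k(\ZZ))$ for some finite $S\subseteq\ZZ^+$.
\end{enumerate}
In this case $S$ can be taken to be $\Sp(\cV)$.
\end{theorem}

\begin{proof}
If (b) holds, then $\cV\subseteq\vr(\m F_n(\ZZ))$ for a common multiple $n$ of $S$, and (a) follows from Proposition~\ref{p:abelian}.

If (a) holds, then $\cV$ contains no $\m G_p$, so $\cV\subseteq\va{LP}_n$ for some $n$ by Theorem~\ref{t:scrimger}(1). The skeleton of each member of $\cV$ is an $\ell$-group in $\cV$, hence abelian. By Proposition~\ref{p:abelian}, $\cV\subseteq\vr(\m F_n(\ZZ))$. Theorem~\ref{t:GS} now gives (b). The last assertion holds because $\Sp(\va V_S)={\downarrow}S$ and $\va V_S=\va V_{{\downarrow}S}$.
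\end{proof}

\begin{corollary}\label{c:test}
Let $S\subseteq\ZZ^+$ be finite. A set $\Sigma$ of equations axiomatizes $\va V_S$ relative to $\va{LP}$ if and only if $\Sigma$ fails in every non-abelian $\ell$-group and holds in $\m F_k(\ZZ)$ exactly for $k\in{\downarrow}S$.
\end{corollary}

\begin{corollary}\label{c:axioms}
The following axiomatizations hold relative to all $\ell$-pregroups.
\begin{enumerate}
\item $\vr(\m F_n(\ZZ))$ is axiomatized by $x\,\sigma_n(y)^n\approx\sigma_n(y)^n\,x$.
\item If $S\subseteq\ZZ^+$ is finite with maximum $n$, then $\va V_S$ is axiomatized by
\[
1\le\Bigl(\bigvee_{k\in S}x^{[k]}\Bigr)x^\ell\ \wedge\ \sigma_n(x)\sigma_n(y)\sigma_n(x)^\ell\sigma_n(y)^\ell .
\]
It cannot be axiomatized by equations in one variable.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Corollary~\ref{c:test}.

(1) In $\ell$-groups the equation reads $xy^n\approx y^nx$, which implies commutativity \cite[Lemma~1.4]{DHP}. It holds in $\m F_k(\ZZ)$ for $k\mid n$, by Theorem~\ref{t:GS}. Conversely, if it holds in $\m F_k(\ZZ)$, then taking $y=s$ shows that $s^n$ is central, so $k\mid n$.

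(2) By residuation, the first meetand is positive iff $x\le\bigvee_{k\in S}x^{[k]}$. This holds throughout $\m F_m(\ZZ)$ iff $m\in{\downarrow}S$, as $x=e_{m\ZZ}$ shows. For such $m$ we have $m\le n$, so $\sigma_n$ takes values in the abelian skeleton of $\m F_m(\ZZ)$ and the second meetand is $1$. In $\ell$-groups the inequality gives $yx\le xy$ for all $x$ and $y$, hence commutativity.

Finally, one-generated $\ell$-groups are abelian, and $\ZZ$ generates the variety of abelian $\ell$-groups. So a one-variable equation valid in $\ZZ$ holds in all $\ell$-groups.
\end{proof}

\begin{corollary}\label{c:covers}
Let $S={\downarrow}S$ be finite and non-empty. The covers of $\va V_S$ in the subvariety lattice of $\va{LP}$ are exactly the following:
\begin{enumerate}
\item the varieties $\va V_{S\cup\{k\}}$, where $k\notin S$ and all proper divisors of $k$ lie in $S$;
\item the varieties $\va V_S\vee\mathcal G$, where $\mathcal G$ is a variety of $\ell$-groups covering $\vr(\ZZ)$.
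\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, the covers all of whose $\ell$-groups are abelian are those in (1). Any other cover $\cV$ equals $\va V_S\vee(\cV\cap\va{LP}_1)$, so it is an atom of the interval $[\va V_S,\va V_S\vee\va{LP}_1]$. The subvariety lattice is distributive, since $\va{LP}$ is congruence distributive \cite{Jo}, and $\va V_S\cap\va{LP}_1=\vr(\ZZ)$. Hence $\mathcal G\mapsto\va V_S\vee\mathcal G$ is an isomorphism from $[\vr(\ZZ),\va{LP}_1]$ onto that interval, whose atoms are therefore the varieties in (2).
\end{proof}

\begin{remark}
Theorem~\ref{t:main} says that a variety whose $\ell$-groups are abelian is determined by its spectrum. In general, even the spectrum and the $\ell$-groups together do not determine a variety. For example, $\va{LP}_2$ and $\va W_{\{1,2\}}$ both contain all $\ell$-groups and have spectrum $\{1,2\}$, but they differ by Example~\ref{e:nonper}. We leave open the full description of the intervals $[\va V_S,\va W_S]$, each of which contains a copy of the lattice of non-trivial $\ell$-group varieties.
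\end{remark}

\begin{thebibliography}{00}

\bibitem{DHP} M. R. Darnel, W. C. Holland and H. Pajoohesh. Generalized commutativity of lattice-ordered groups II. Algebra Universalis 75 (2016), 51--59.

\bibitem{GG1} N. Galatos and I. Gallardo. Distributive $\ell$-pregroups: generation and decidability. J. Algebra 648 (2024), 9--35.

\bibitem{GG2} N. Galatos and I. Gallardo. Generation and decidability for periodic $\ell$-pregroups. J. Algebra 669 (2025), 301--340.

\bibitem{GH} N. Galatos and R. Hor\v{c}\'{\i}k. Cayley's and Holland's theorems for idempotent semirings and their applications to residuated lattices. Semigroup Forum 87 (2013), 569--589.

\bibitem{GJ} N. Galatos and P. Jipsen. Periodic lattice-ordered pregroups are distributive. Algebra Universalis 68 (2012), 145--150.

\bibitem{GJKP} N. Galatos, P. Jipsen, M. Kinyon and A. P\v{r}enosil. Lattice-ordered pregroups are semi-distributive. Algebra Universalis 82 (2021), Paper No.~16.

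\bibitem{GJKO} N. Galatos, P. Jipsen, T. Kowalski and H. Ono. Residuated lattices: an algebraic glimpse at substructural logics. Elsevier, Amsterdam, 2007.

\bibitem{GS} N. Galatos and S. Santschi. Axiomatizing small varieties of periodic $\ell$-pregroups. J. Algebra 688 (2026), 755--802. Statement numbers refer to arXiv:2503.18660.

\bibitem{GS2} N. Galatos and S. Santschi. Proper varieties of distributive $\ell$-pregroups are periodic. Preprint, arXiv:2610.16775, October 2026.

\bibitem{Jo} B. J\'onsson. Algebras whose congruence lattices are distributive. Math. Scand. 21 (1967), 110--121.

\bibitem{La} J. Lambek. Type grammar revisited. In: Logical Aspects of Computational Linguistics, Lecture Notes in Comput. Sci. 1582, Springer, 1999, 1--27.

\bibitem{Sc} E. B. Scrimger. A large class of small varieties of lattice-ordered groups. Proc. Amer. Math. Soc. 51 (1975), 301--306.

\end{thebibliography}
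\end{document}
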